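\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{lwe}{LWE assumption}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\AGW}{\mathsf{AGW}}
\newcommand{\Fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\On}[1]{\|#1\|_{\mathrm{op}}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Covariance alignment: from the exact minimax risk\\ to a computational barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

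\begin{document}
\maketitle

\begin{abstract}
In covariance alignment one observes two Gaussian samples in $\mathbb R^d$, of sizes $m$ and $n$, whose unknown covariance matrices differ by a permutation of the features. Han, Rigollet and Stepaniants found the sample complexity of estimating this permutation up to unspecified constants, and asked whether it can be attained in polynomial time. We determine the exact threshold: as $d\to\infty$, Frobenius error $\varepsilon$ is attainable or not according to whether
\[
\frac{8d\log d}{\varepsilon^2\min\{m,n\}}+\frac{16d^3\log d}{\varepsilon^4mn}
\]
stays below or above one. A new annealed estimator attains this threshold for every ratio of the sample sizes, and the Gromov--Wasserstein estimator attains it when the samples are not very unbalanced. We also answer the computational question in the negative, assuming the hardness of learning with errors. Although about $4\sqrt{d^3\log d}/\varepsilon^2$ observations per sample suffice statistically, polynomial-time estimators need $d^{4-o(1)}/\varepsilon^2$, even when the covariance is known.
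\end{abstract}

\tableofcontents

\section{Introduction}

When two studies measure the same unlabeled features on different subjects, the features have to be matched before the data can be pooled. Often the only information that the studies share is the dependence among the features. Han, Rigollet and Stepaniants~\cite{HRS}, motivated by untargeted metabolomics, formalized this task as \emph{covariance alignment}. One observes two independent samples
\[
X_1,\dots,X_m\overset{iid}{\sim}\cN(0,\Sigma),\qquad Y_1,\dots,Y_n\overset{iid}{\sim}\cN(0,\Sigma^{\pi^\star}),
\]
where $(\Sigma^\pi)_{ij}=\Sigma_{\pi(i)\pi(j)}$. The target is the permutation $\pi^\star\in S_d$. The matrix $\Sigma\succ0$ is unknown and satisfies $\On\Sigma\le1$. The error of an estimator $\hp$ is $\Fn{\Sigma^{\hp}-\Sigma^{\pi^\star}}$.

Let $\hS_X,\hS_Y$ be the sample covariance matrices. The Gromov--Wasserstein (GW) estimator is
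\begin{equation}\label{eq:GW}
\hp^\GW\in\argmax_{\pi\in S_d}\ \ip{\hS_X^\pi,\hS_Y}.
\end{equation}
The main theorem of~\cite{HRS} states that this estimator and a quasi maximum likelihood estimator have expected error at most $\varepsilon\in(0,1)$ whenever
\begin{equation}\label{eq:HRS}
\min\{m,n\}\ge C\frac{d\log d}{\varepsilon^2}\quad\text{and}\quad mn\ge C\frac{d^3\log d}{\varepsilon^4},
\end{equation}
for an unspecified constant $C$, and that both conditions are necessary up to constants.

Two questions remain. The first is where the boundary actually lies, and which estimator reaches it. The second, posed as an open problem in~\cite[Section 2.3]{HRS}, is whether some polynomial-time estimator, such as the Sinkhorn heuristic for~\eqref{eq:GW}, is minimax optimal. This paper answers both, the second under a standard hardness assumption.

\subsection{Main results}

Throughout, $m,n$ and $\varepsilon$ may depend on $d$, and $d\to\infty$. We say that an estimator \emph{has accuracy} $\varepsilon$ if, for all large $d$, it satisfies $\E\Fn{\Sigma^{\hp}-\Sigma^{\pi^\star}}\le\varepsilon$ for every $\pi^\star$ and every $\Sigma$ with $\On\Sigma\le1$.

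\begin{theorem}\label{thm:main}
For $\varepsilon\in(0,1)$, let
\[
\Gamma=\frac{8\,d\log d}{\varepsilon^2\min\{m,n\}}+\frac{16\,d^3\log d}{\varepsilon^4\,mn}.
\]
\begin{enumerate}
\item[(a)] If $\limsup\Gamma<1$, the annealed estimator of Section~\ref{sec:def} has accuracy $\varepsilon$. So does the GW estimator, provided that $\max\{m,n\}/\min\{m,n\}=o(d/\log d)$.
\item[(b)] If $\liminf\Gamma>1$, no estimator has accuracy $\varepsilon$.
\item[(c)] Suppose that the learning with errors (LWE) assumption of Section~\ref{sec:comp} holds, and that $m,n,1/\varepsilon$ are polynomially bounded and computable in time $d^{O(1)}$. If $\min\{m,n\}\le d^{4-\delta}/\varepsilon^2$ for a fixed $\delta>0$, no randomized polynomial-time estimator has accuracy $\varepsilon$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:AGW}--\ref{thm:lower} below give the corresponding exact asymptotics of the minimax risk. We make three comments.

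\medskip\noindent(i) For $m=n$ the threshold is $n\sim4\sqrt{d^3\log d}/\varepsilon^2$. No procedure improves on the GW estimator here, even by a constant factor.

\medskip\noindent(ii) The two conditions in~\eqref{eq:HRS} are the two ends of a single trade-off. With unlimited $m$, the threshold is $n\sim 8d\log d/\varepsilon^2$. If $n$ exceeds this value by a fixed factor $\lambda>1$, the threshold for the other sample is $m\sim 2d^2/((\lambda-1)\varepsilon^2)$.

\medskip\noindent(iii) By part (c), efficient alignment needs far more data than the order $d^2/\varepsilon^2$ that suffices to estimate both covariance matrices within Frobenius error $\varepsilon$. The conclusion applies in particular to the Sinkhorn heuristic run for polynomially many steps. In the other direction, $O(d^6\log d/\varepsilon^2)$ observations suffice in quasipolynomial time (Proposition~\ref{prop:GI}).

\subsection{Related work}

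\paragraph*{Covariance alignment} To our knowledge,~\eqref{eq:HRS} is the best previous result for this model. We borrow from~\cite{HRS} the basic inequality for the GW estimator and the idea of a prior that perturbs the identity by a Wigner matrix. Their lower bound uses Fano's inequality and loses constant factors.

\paragraph*{Graph matching and reductions} For two Gaussian Wigner matrices with correlation $\rho$, Ganassali~\cite{Gan} located the exact recovery threshold at $\rho^2=4\log d/d$. Wu, Xu and Yu~\cite{WXY} proved that even partial recovery fails below it, and we use their theorem. To transfer it, we turn a noisy observation of a full-rank matrix into Gaussian vectors, with an arbitrarily small loss of signal-to-noise ratio. One step of this reduction is the Gaussian cloning of~\cite{BBH}. Reductions to and from spiked covariance models appear in~\cite{BB,BH}.

\paragraph*{Exponential weights} Our estimator averages Gibbs measures over time, as do progressive mixtures and mirror averaging~\cite{YB,JRT}. Leung and Barron~\cite{LB} analyzed exponential weights through Stein's identity. We add a schedule of overlapping weights, which handles Wishart noise, and a rounding step modeled on Jung's inequality between the radius and the diameter of a Euclidean set.

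\paragraph*{Computational hardness} Computing the GW distance is NP-hard~\cite{BGP}, and there is low-degree evidence that Gaussian graph alignment is hard at small correlation~\cite{EG}. The work closest to part (c) is that of O'Donnell, Wright, Wu and Zhou~\cite{OWWZ}, who show that matching nearly isomorphic graphs is hard under Feige's random 3XOR hypothesis. Like them, we encode linear equations by gadgets in the style of~\cite{CFI,Tor}. Their perturbations change a constant fraction of the edges, whereas ours must be undetectable from almost $d^4$ observations. Lattice problems have been used for other statistical lower bounds, for example in~\cite{BRST}.

\subsection{Notation}

\paragraph*{Permutations and mixtures} We write $\ip{M,M'}=\operatorname{Tr}(M^\top M')$ and $L(\pi,\tau)=\Fn{\Sigma^\pi-\Sigma^\tau}^2$. Note that $(M^\pi)^\tau=M^{\pi\tau}$. For probability measures $\mu,\nu$ on $S_d$, let $M^\mu=\sum_\pi\mu(\pi)M^\pi$ and $L(\mu,\nu)=\sum_{\pi,\tau}\mu(\pi)\nu(\tau)L(\pi,\tau)$. Permutations are identified with point masses. The variance
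\[
V_\mu(M)=\sum_\pi\mu(\pi)\Fn{M^\pi-M^\mu}^2=\frac12\sum_{\pi,\tau}\mu(\pi)\mu(\tau)\Fn{M^\pi-M^\tau}^2=\Fn M^2-\Fn{M^\mu}^2
\]
is concave in $\mu$, and
\begin{equation}\label{eq:bv}
L(\mu,\nu)=V_\mu(\Sigma)+V_\nu(\Sigma)+\Fn{\Sigma^\mu-\Sigma^\nu}^2 .
\end{equation}

\paragraph*{Conventions} The letter $C$ denotes an absolute constant that may change from line to line, and $x_+=\max\{x,0\}$. Suprema range over $\pi^\star\in S_d$ and $\Sigma\succ0$ with $\On\Sigma\le1$. Estimators may be randomized. Exchanging the samples and inverting $\hp$ preserves the loss, so \emph{we assume $m\ge n$ from now on}.

\section{Estimators and their limits}

Section~\ref{sec:def} defines the annealed estimator. Section~\ref{sec:minimax} states its exact optimality, and Section~\ref{sec:comp} states the computational results. Set
\begin{equation}\label{eq:Rstar}
R_*=\frac{4d\log d}{n}+4\sqrt{\Big(\frac{d\log d}{n}\Big)^2+\frac{d^3\log d}{mn}} .
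\end{equation}
We use the abbreviations
\begin{equation}\label{eq:r}
H=d\log d,\quad h=\frac{4H}{n},\quad K=\frac{d^2}{m},\quad r=\frac{R_*}{2},\qquad\text{which satisfy}\qquad r^2=h(r+K).
\end{equation}
In particular, $r\ge h$ and $r\ge\sqrt{hK}$.

\subsection{The annealed Gromov--Wasserstein estimator}\label{sec:def}

Suppose that $n/d\to\infty$, and define
\[
\kappa=\Big(\frac dn\Big)^{1/8}+\frac1{\log d},\qquad \ell=\lceil\sqrt{nd}\,\rceil,\qquad c=(1-\sqrt\kappa)\frac hr .
\]
Then $\kappa\to0$, and $0<c\le1-\sqrt\kappa$ for large $d$.

\subsubsection{Annealing}
We feed the second sample into the GW objective gradually. At time $t\in[0,n]$, the observation $Y_i$ has weight $w_i(t)=\min\{1,(t-i+1)_+/\ell\}$. Let $a(t)=\sum_{i=1}^nw_i'(t)$ and $n'=\int_0^na(t)\,dt\ge n-\ell$. Define probability measures on $S_d$ by
\[
\mu_t(\pi)\propto\exp\Big(\frac c2\sum_{i=1}^nw_i(t)\,Y_i^\top\hS_X^\pi Y_i\Big),\qquad \mu=\frac1{n'}\int_0^na(t)\mu_t\,dt .
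\]

\subsubsection{Rounding}
Split the first sample into two halves, with sample covariances $A_1$ and $A_2$. Then
\[
\hL(\pi,\tau)=\ip{A_1^\pi-A_1^\tau,A_2^\pi-A_2^\tau}
\]
is an unbiased estimate of $L(\pi,\tau)$. Extend it to measures by averaging, and choose a probability measure
\begin{equation}\label{eq:game}
\nu\in\argmin_{\nu'}\ \max_{\tau\in S_d}\big\{\hL(\nu',\tau)-(2+20\kappa)\hL(\mu,\tau)\big\}.
\end{equation}
The estimator $\hp^\AGW$ is a draw from $(1-\alpha)\mu+\alpha\nu$, where $\alpha=c/(2-c)$.

All tuning parameters depend only on $(m,n,d)$. External randomness can be avoided by holding out two of the $Y_i$, since their first coordinates form a planar vector with a uniform angle.

\subsection{Exact minimax optimality}\label{sec:minimax}

\begin{theorem}[Upper bound for the annealed estimator]\label{thm:AGW}
If $n/d\to\infty$, then for large $d$,
\[
\sup\E L(\hp^\AGW,\pi^\star)\le(1+C\sqrt\kappa)R_* .
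\]
\end{theorem}

\begin{theorem}[Upper bound for GW]\label{thm:GW}
If $n\ge d\ge3$, then
\[
\sup\big(\E L(\hp^\GW,\pi^\star)\big)^{1/2}\le2\Big(\frac{d^2(d+1)\log d}{mn}\Big)^{1/4}+C\sqrt{\frac{d\log d}{n}} .
\]
In particular, the risk is at most $(1+o(1))R_*$ when $m/n=o(d/\log d)$.
\end{theorem}

\begin{theorem}[Minimax lower bound]\label{thm:lower}
If $n/d\to\infty$, then for every fixed $\gamma>0$,
\[
\inf_{\hp}\ \sup\ \PP\big(L(\hp,\pi^\star)\ge(1-\gamma)R_*\big)\to1 .
\]
\end{theorem}

Thus the minimax squared risk is $(1+o(1))R_*$ whenever $n/d\to\infty$. This range includes the range $n\ge d\log d$ of the upper bounds in~\cite{HRS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $x=R_*/\varepsilon^2$. By~\eqref{eq:r}, $\Gamma=(h/r)x+(1-h/r)x^2$, so $\Gamma$ lies between $x$ and $x^2$. In case (a), we have $\limsup x<1$ and eventually $n\ge8d\log d$. Theorems~\ref{thm:AGW} and~\ref{thm:GW} and Jensen's inequality give the claim.

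In case (b), raise each sample size to at least $\lceil d\log d\rceil$. This only helps the estimator. It preserves the hypothesis, because $\Gamma\ge7$ for large $d$ whenever $n$ has been changed. Now $\liminf x>1$, and Theorem~\ref{thm:lower} applies.
\end{proof}

\subsection{Computational limits}\label{sec:comp}

An LWE sample with secret $s\in\Z_q^k$ is a pair $(a,\ip{a,s}+e\bmod q)$. Here $a$ is uniform on $\Z_q^k$, and $e$ is an independent $\cN(0,k)$ variable rounded to the nearest integer.

\begin{lwe}
Let $q=q(k)\ge k$ be any polynomially bounded integer sequence computable in time $k^{O(1)}$. No randomized algorithm running in time $k^{O(1)}$ recovers $s$ from independent LWE samples with probability at least $2/3$, for all large $k$ and all $s$.
\end{lwe}

The assumption concerns classical algorithms only. By Regev's theorem~\cite[Theorem 1.1]{Reg}, its failure would give polynomial-time quantum algorithms that approximate the lattice problems GapSVP and SIVP within polynomial factors in the worst case. As usual, algorithms read their real inputs to polynomially many bits.

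\begin{theorem}[Computational lower bound]\label{thm:LWE}
Fix $\delta\in(0,1)$. Let $n(d)\in\mathbb N$ and $\varepsilon(d)\in(0,1]$ be computable in time $d^{O(1)}$, with $1/\varepsilon\le d^{O(1)}$ and $n\le d^{4-\delta}/\varepsilon^2$. Under the LWE assumption, no randomized polynomial-time algorithm with input $(\Sigma,Y_1,\dots,Y_n)$ achieves $\E\Fn{\Sigma^{\hp}-\Sigma^{\pi^\star}}\le\varepsilon$ for all large $d$, all $\pi^\star$ and all $\frac14I\preceq\Sigma\preceq\frac34I$.
\end{theorem}

An algorithm that knows $\Sigma$ can generate the first sample itself, so Theorem~\ref{thm:LWE} implies Theorem~\ref{thm:main}(c). The following counterpart is proved in Appendix~\ref{app:GI}.

\begin{proposition}\label{prop:GI}
If $n\ge\log d$, there is an estimator with $\sup\E L(\hp,\pi^\star)\le Cd^6(\log d)/n$ that runs in polynomial time with a graph isomorphism oracle. By Babai's algorithm~\cite{Bab}, it can be computed in quasipolynomial time.
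\end{proposition}

\section{Proof of upper bounds}

After relabeling the features of the first sample, we may assume that $\pi^\star=\id$. Write $A=\hS_X=\Sigma+E$ and $\hS_Y=\Sigma+F$. We use $1+\log d!\le H$, valid for $d\ge3$, and the standard bounds
\begin{equation}\label{eq:moments}
\E\Fn E^2=\frac{(\operatorname{Tr}\Sigma)^2+\Fn\Sigma^2}{m}\le\frac{d(d+1)}m,\qquad \E\On E\le C\quad(m\ge d).
\end{equation}

\subsection{Upper bound of the GW estimator}

Let $\hp=\hp^\GW$ and $R=\E L(\hp,\id)$. Expanding $\ip{A^{\hp}-A,\Sigma+F}\ge0$ gives
\[
\tfrac12L(\hp,\id)\le\ip{E,\Sigma^{\hp^{-1}}-\Sigma}+\ip{F,\Sigma^{\hp}-\Sigma}+\ip{F,E^{\hp}}-\ip{F,E}.
\]
The matrices $\Sigma^{\pi^{\pm1}}-\Sigma$ have squared Frobenius norm $L(\pi,\id)$ and operator norm at most $1$. By the maximal inequality (Lemma~\ref{lem:max}) and Cauchy--Schwarz, each of the first two terms has mean at most $2\sqrt{RH/n}+2H/n$. For the third term, apply the same lemma conditionally on $E$ and use~\eqref{eq:moments}. The last term has mean zero. Hence
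\[
\frac R2\le4\sqrt{\frac{RH}n}+2\sqrt{\frac{d(d+1)H}{mn}}+\frac{CH}n .
\]
Completing the square in $\sqrt R$ gives the bound of Theorem~\ref{thm:GW}. If $m/n=o(d/\log d)$, its second term is negligible compared with the first. \qed

\subsection{Upper bound of the annealed estimator}

When $H/n$ is not negligible, the preceding argument loses a constant factor. For the annealed estimator we bound instead the loss of $\mu$ minus a multiple of its variance. The rounding step then turns this combination into the loss of a permutation. Throughout, $d$ is large, and
\[
\Lambda=\E L(\mu,\id),\qquad \mathcal V=\E V_\mu(\Sigma).
\]
By~\eqref{eq:bv}, $\mathcal V\le\Lambda<\infty$.

\subsubsection{Errors from the first sample}

The next lemma, proved in Appendix~\ref{app:nuis}, collects the lower-order terms.

\begin{lemma}\label{lem:nuis}
There is a random variable $\zeta\ge0$ with $\E\zeta\le C\kappa r$ such that, for all $\pi,\tau\in S_d$,
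\begin{align}
|\ip{E^\pi,\Sigma^\pi-\Sigma^\tau}|&\le\kappa L(\pi,\tau)+\zeta,\label{eq:cross}\\
|\hL(\pi,\tau)-L(\pi,\tau)|&\le4\kappa L(\pi,\tau)+\zeta/c.\label{eq:metric}
\end{align}
\end{lemma}

\subsubsection{A free energy inequality}

\begin{lemma}\label{lem:free}
We have $2\,\E\ip{\Sigma,A-A^\mu}\le(1+\kappa)\big(h/c+c\,\E V_\mu(A)\big)+\kappa r$.
\end{lemma}

\begin{proof}
Condition on the first sample, and let
\[
\Phi(t)=\E_Y\log\sum_{\pi\in S_d}\exp\Big(\frac c2\sum_iw_i(t)Y_i^\top(A^\pi-A)Y_i\Big).
\]
Then $\Phi(0)=\log d!\le H$, and the term $\pi=\id$ shows that $\Phi(n)\ge0$. The function $\Phi$ is Lipschitz, and for noninteger $t$,
\[
\Phi'(t)=\frac c2\sum_iw_i'(t)\,\E_Y\big[Y_i^\top(A^{\mu_t}-A)Y_i\big].
\]
Since $\nabla_{Y_i}\mu_t(\pi)=c\,w_i(t)\mu_t(\pi)(A^\pi-A^{\mu_t})Y_i$, Gaussian integration by parts gives
\[
\E_Y\big[Y_i^\top(A^{\mu_t}-A)Y_i\big]=\E_Y\ip{\Sigma,A^{\mu_t}-A}+c\,w_i(t)\,\E_Y\sum_\pi\mu_t(\pi)\big\|\Sigma^{1/2}(A^\pi-A^{\mu_t})Y_i\big\|_2^2 .
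\]
Put $v_i=2w_i(t)w_i'(t)/a(t)$ and $Q_t=\sum_iv_iY_iY_i^\top$. For every matrix $M$ we have $\sum_iv_i\|\Sigma^{1/2}MY_i\|_2^2\le\On{Q_t}\Fn M^2$. Therefore
\begin{equation}\label{eq:Phi}
\Phi'(t)\le\frac{c\,a(t)}4\,\E_Y\Big[-2\ip{\Sigma,A-A^{\mu_t}}+c\On{Q_t}V_{\mu_t}(A)\Big].
\end{equation}

The weights overlap in order to keep $\On{Q_t}$ essentially below one. Exactly $j=\min\{\lceil t\rceil,\ell\}$ weights are increasing at time $t$, so $a(t)=j/\ell$. These weights are at most $1/\ell,2/\ell,\dots,j/\ell$, respectively. Hence $\sum_iv_i\le1+1/\ell$ and $\max_iv_i\le2/\ell$. Moreover,
\[
\frac{d+\log n}{\ell}\le\frac{2+\log(n/d)}{\sqrt{n/d}}=o(\kappa^2).
\]
Apply Lemma~\ref{lem:op} with $x=y+\log n$. For every $y\ge0$, it gives $\On{Q_t}\le1+\kappa+C(\sqrt{y/\ell}+y/\ell)$ with probability at least $1-2e^{-y}/n$. Integrating this tail yields $\E(\On{Q_t}-1-\kappa)_+\le1/n$. Since $V_{\mu_t}(A)\le\Fn A^2$,
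\[
\E_Y\big[\On{Q_t}V_{\mu_t}(A)\big]\le(1+\kappa)\E_YV_{\mu_t}(A)+\Fn A^2/n .
\]
Now integrate~\eqref{eq:Phi} over $[0,n]$, use the concavity of $\mu\mapsto V_\mu(A)$, and average over the first sample. This gives
\[
2\,\E\ip{\Sigma,A-A^\mu}\le\frac{4H}{cn'}+c(1+\kappa)\E V_\mu(A)+\frac{\E\Fn A^2}n .
\]
Finally, $n/n'\le1+\kappa$ and $\E\Fn A^2/n\le2d/n\le h/\log d\le\kappa r$.
\end{proof}

We next express both sides of Lemma~\ref{lem:free} in terms of $\Sigma$. We have $2\ip{\Sigma,A-A^\pi}=L(\pi,\id)+2\ip{E^\pi,\Sigma^\pi-\Sigma}$ and
\[
V_\mu(A)=V_\mu(\Sigma)+V_\mu(E)+\sum_{\pi,\tau}\mu(\pi)\mu(\tau)\ip{E^\pi-E^\tau,\Sigma^\pi-\Sigma^\tau}.
\]
By~\eqref{eq:cross}, it follows that
\[
2\ip{\Sigma,A-A^\mu}\ge(1-2\kappa)L(\mu,\id)-2\zeta,\qquad V_\mu(A)\le(1+4\kappa)V_\mu(\Sigma)+\Fn E^2+2\zeta .
\]
Also $\E\Fn E^2\le(1+\kappa)K$. The choice of $c$ and~\eqref{eq:r} give
\begin{equation}\label{eq:cK}
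h/c\le(1+2\sqrt\kappa)r,\qquad cK\le hK/r=r-h\le(1-c)r .
\end{equation}
Substituting these bounds into Lemma~\ref{lem:free}, we obtain
\[
\Lambda-c\mathcal V\le(2-c)r+C\sqrt\kappa\,r+C\kappa\Lambda .
\]
The left side is at least $(1-c)\Lambda\ge\sqrt\kappa\,\Lambda$. Since $\kappa\to0$, this forces $\sqrt\kappa\,\Lambda\le Cr$. Consequently,
\begin{equation}\label{eq:key}
\kappa\Lambda\le C\sqrt\kappa\,r,\qquad \Lambda-c\mathcal V\le(2-c)r+C\sqrt\kappa\,r .
\end{equation}

\subsubsection{Analysis of the rounding step}

\begin{lemma}\label{lem:round}
If $\kappa\le1/20$, then $L(\nu,\id)\le(2+C\kappa)L(\mu,\id)-2V_\mu(\Sigma)+10\zeta/c$.
\end{lemma}

\begin{proof}
By the minimax theorem, the maximizing player in~\eqref{eq:game} may move first with a mixed strategy $\lambda$. The minimizing player may then reply with $\nu'=\lambda$. By~\eqref{eq:metric} and the inequality $(1+10\kappa)(1-4\kappa)\ge1+4\kappa$, the value of the game is at most
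\[
(1+4\kappa)\max_\lambda\big\{L(\lambda,\lambda)-2L(\mu,\lambda)\big\}+4\zeta/c\le-2V_\mu(\Sigma)+4\zeta/c,
\]
where the last step is~\eqref{eq:bv}. Taking $\tau=\id$ in~\eqref{eq:game} and using~\eqref{eq:metric} again gives
\[
(1-4\kappa)L(\nu,\id)\le(2+20\kappa)(1+4\kappa)L(\mu,\id)-2V_\mu(\Sigma)+8\zeta/c .
\]
It remains to divide by $1-4\kappa\in[4/5,1]$.
\end{proof}

Recall that $\alpha=c/(2-c)\le c$. By Lemmas~\ref{lem:nuis} and~\ref{lem:round},
\[
\E L(\hp^\AGW,\id)\le(1+\alpha)\Lambda-2\alpha\mathcal V+C\kappa(\Lambda+r)=\frac2{2-c}(\Lambda-c\mathcal V)+C\kappa(\Lambda+r).
\]
By~\eqref{eq:key}, this is at most $2r+C\sqrt\kappa\,r$, which proves Theorem~\ref{thm:AGW}. \qed

\section{Proof of lower bounds}

Both lower bounds are reductions. The statistical bound starts from Gaussian graph matching, and the computational bound starts from LWE.

\subsection{The minimax lower bound}

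A \emph{Wigner matrix} here is a symmetric $d\times d$ matrix with zero diagonal and independent $\cN(0,1)$ entries above the diagonal. The \emph{overlap} of two permutations is the fraction of points on which they agree. We use the following result.

\begin{theorem}[{Wu, Xu and Yu~\cite[Theorem 1]{WXY}}]\label{thm:WXY}
Let $\pi^\star$ be uniform on $S_d$. Given $\pi^\star$, let $U,U'$ be Wigner matrices such that the pairs $(U_{\pi^\star(i)\pi^\star(j)},U'_{ij})$, $i<j$, are independent and jointly Gaussian with correlation $\rho>0$. Fix $\gamma,\delta>0$. If $\rho^2\le(4-\gamma)(\log d)/d$, then every estimator based on $(U,U')$ has overlap at most $\delta$ with $\pi^\star$, with probability $1-o(1)$.
\end{theorem}

The theorem extends to randomized estimators by conditioning on their randomness.

\subsubsection{Construction of the prior}

Fix $\delta\in(0,1)$ and an integer $J\ge2$. Let $\pi^\star$ be uniform. Independently, let $S$ be $\eta$ times a Wigner matrix, where
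\[
\eta^2=(1-\delta)r/d^2 .
\]
Since $n/d\to\infty$, we have $r=o(\log d)$, and so $\eta\sqrt d\to0$. Define
\begin{equation}\label{eq:prior}
\Sigma_S=\frac1J\sum_{j=0}^{J-1}\Big(I+\frac SJ\Big)^{2j},\qquad \Sigma=e^{-6\eta\sqrt d}\,\Sigma_S .
\end{equation}
Because $\Sigma_S$ is a polynomial in $S$, we have $(\Sigma_S)^\pi=\Sigma_{S^\pi}$. If $\On S\le3\eta\sqrt d$, then $0\prec\Sigma\preceq I$. The next lemma is proved in Appendix~\ref{app:sep}.

\begin{lemma}\label{lem:sep}
With probability $1-o(1)$, we have $\On S\le3\eta\sqrt d$, and all $\pi,\tau$ with overlap at most $\delta$ satisfy
\[
L(\pi,\tau)\ge\big((1-1/J)^2(1-\delta^2)(1-\delta)-o(1)\big)R_* .
\]
\end{lemma}

\subsubsection{From a noisy matrix to Gaussian vectors}

The polynomial in~\eqref{eq:prior} is the covariance of a linear recursion driven by $S$. This recursion can be run with noisy copies of $S$, because the noise in those copies can be absorbed into the innovations.

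\begin{lemma}\label{lem:sim}
There are a constant $c_J>0$ and a randomized map, not depending on $S$, with the following property. Let $S$ be a fixed symmetric matrix with zero diagonal and $\On S\le c_J$. Let $d\le c_Jm$, and let $G$ be a Wigner matrix. On input $U=S+G/\sqrt m$, the output of the map is within total variation $Je^{-c_Jm}$ of $\cN(0,\Sigma_S)^{\otimes m}$.
\end{lemma}

\begin{proof}
Add to $U$ an independent antisymmetric matrix with i.i.d.\ $\cN(0,1/m)$ entries above the diagonal, and an independent diagonal matrix with i.i.d.\ $\cN(0,2/m)$ entries. Call the result $\widetilde U$. All $d^2$ entries of $\widetilde U-S$ are independent $\cN(0,2/m)$ variables.

For $1\le j<J$, let $\sigma_j^2=J(J-1)/(mj)$, so that $\sum_j\sigma_j^{-2}=m/2$. Draw independent matrices $N_j$ with i.i.d.\ $\cN(0,\sigma_j^2)$ entries, and set
\[
\overline N=\frac2m\sum_j\sigma_j^{-2}N_j,\qquad U_j=\widetilde U+N_j-\overline N .
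\]
The matrix $\overline N$ is independent of $(N_j-\overline N)_j$ and has the law of $\widetilde U-S$. Hence $(U_j-S)_j$ has the law of $(N_j)_j$. In particular, the $U_j$ are independent.

Let $\Xi_0,\dots,\Xi_{J-1}$ be independent $d\times m$ standard Gaussian matrices. Put $Z_1=\Xi_0/\sqrt J$ and
\[
Z_{j+1}=Z_j+\frac1JU_jZ_j+\Xi_j\Big(\frac1JI_m-\frac{\sigma_j^2}{J^2}Z_j^\top Z_j\Big)^{1/2}.
\]
The square root exists if $\On{Z_j}^2\le mj/(J-1)$. If this fails at some step, output zero. Otherwise output the columns of $Z_J$.

Given $Z_1,\dots,Z_j$, the rows of $(U_j-S)Z_j/J$ are independent centered Gaussian vectors with covariance $\sigma_j^2Z_j^\top Z_j/J^2$. So, until a failure occurs, $Z_{j+1}-(I+S/J)Z_j$ has i.i.d.\ $\cN(0,1/J)$ entries given the past. Consider the ideal chain that always makes this transition. At step $j$, its columns are independent centered Gaussian vectors with covariance
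\[
\frac1J\sum_{l=0}^{j-1}(I+S/J)^{2l}\preceq\frac jJe^{2c_J}I .
\]
For $j=J$ this covariance is $\Sigma_S$. A standard Gaussian $d\times m$ matrix has operator norm at most $\sqrt m+\sqrt d+\sqrt{2x}$ with probability at least $1-e^{-x}$. Thus the ideal chain satisfies
\[
\On{Z_j}^2\le\frac{mj}J\,e^{2c_J}(1+3\sqrt{c_J})^2\le\frac{mj}{J-1}
\]
with probability at least $1-e^{-c_Jm}$, provided that $c_J$ is small enough. Couple the two chains until the first failure, and take a union bound over $j$.
\end{proof}

\subsubsection{Reduction from Gaussian graph matching}

Let $U=S+G/\sqrt m$ and $U'=S^{\pi^\star}+G'/\sqrt n$, where $G,G'$ are independent Wigner matrices. After normalization, this is the model of Theorem~\ref{thm:WXY}. By~\eqref{eq:r}, its correlation satisfies
\[
\rho^2=\frac{\eta^4}{(\eta^2+1/m)(\eta^2+1/n)}\le n\eta^2\,\frac{r}{r+K}=(1-\delta)\frac{nh}{d^2}=(1-\delta)\frac{4\log d}d .
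\]
Let $\hp$ be any covariance alignment estimator. Apply Lemma~\ref{lem:sim} to $U$ with sample size $m$, and independently to $U'$ with sample size $n$. Multiply the outputs by $e^{-3\eta\sqrt d}$ and run $\hp$ on them. By Theorem~\ref{thm:WXY}, the result has overlap at most $\delta$ with $\pi^\star$, with probability $1-o(1)$.

Given $(S,\pi^\star)$ with $\On S\le3\eta\sqrt d$, the simulated samples are uniformly within total variation $o(1)$ of genuine samples with parameters $(\Sigma,\pi^\star)$. The overlap bound therefore holds for genuine samples too, under the prior conditioned on the event of Lemma~\ref{lem:sep}. That lemma converts it into a lower bound on $L(\hp,\pi^\star)$. Choosing $\delta$ small and $J$ large proves Theorem~\ref{thm:lower}. \qed

\subsection{The computational lower bound}

We build a covariance matrix whose approximate symmetries are indexed by LWE secrets. Each equation is stored as the phase of a cosine on $\Z_q\cong\Z_{q_1}\times\Z_{q_2}$. This takes $q$ entries but only $q_1+q_2$ features, so $q$ can be almost $d^2$. An LWE error shifts the phase by roughly $1/q$, and detecting such a shift takes roughly $q^2$ observations. This is the source of the exponent $4$.

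\subsubsection{Construction of the covariance}

Let $t=\lceil55/\delta\rceil$. In this subsection $k\to\infty$, and implied constants may depend on $t$. Take the first $2t$ primes in $(k,2k]$. Let $q_1$ be the product of the first $t$ of them and $q_2$ the product of the others. Set
\[
q=q_1q_2\ge k^{2t},\qquad M=k^2,\qquad N=k^{10}.
\]
Let $\psi(z)=\cos(2\pi z/q)$ be the cosine wave on $\Z_q$. It satisfies $|\psi(z+e)-\psi(z)|\le7|e|/q$.

We are given LWE samples $(a_i,b_i)$, $i\in[M]$, with $b_i=b_i^\circ+e_i$ and $b_i^\circ=\ip{a_i,s}$. With probability $1-o(1)$,
\begin{equation}\label{eq:good}
\max_i|e_i|\le k,\qquad\text{and}\qquad\sum_{i=1}^M\psi(\ip{a_i,u})_+\le\frac{3M}4\quad\text{for all }u\in\Z_q^k\setminus\{0\}.
\end{equation}
The first claim is a Gaussian tail bound. For the second, $\ip{a_i,u}$ is uniform on a nontrivial subgroup of $\Z_q$. On such a subgroup $\psi$ has mean zero, so $\psi_+$ has mean at most $1/2$. Hoeffding's inequality bounds the failure probability by $q^ke^{-M/8}=o(1)$. We condition on LWE samples that satisfy~\eqref{eq:good}.

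Let $\Omega$ be the disjoint union of the following \emph{blocks}, where $p$ ranges over the $2t$ primes, $i\in[M]$, $j\in[k]$ and $l\in\{1,2\}$:
\[
\mathsf A_{p,j}=\Z_p,\qquad \mathsf B_{p,i,1}=\{0\}\times\Z_p,\qquad \mathsf B_{p,i,j}=\Z_p^2\ \ (j\ge2),\qquad \mathsf C_{i,l}=\Z_{q_l}.
\]
Number these $O(k^3)$ blocks consecutively. For $b\in\Z_q^M$, let $T(b)$ be the symmetric matrix indexed by $\Omega$ that has the following entries and is zero elsewhere.
\begin{enumerate}
\item[(T1)] Each diagonal entry is the number of its block.
\item[(T2)] Weight $1$ joins $(x,y)\in\mathsf B_{p,i,j}$ to $y\in\mathsf A_{p,j}$ and, if $j<k$, to every $(x+a_{ij}y,y')\in\mathsf B_{p,i,j+1}$.
\item[(T3)] Weight $1$ joins $z$ to $z+1$ within each $\mathsf C_{i,l}$.
\item[(T4)] If $p\mid q_l$, weight $q_l^{-1/2}$ joins $(x,y)\in\mathsf B_{p,i,k}$ to every $z\in\mathsf C_{i,l}$ with $z\equiv x+a_{ik}y\pmod p$.
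\item[(T5)] Weight $q^{-1/2}\psi(z+b_i)$ joins $z_1\in\mathsf C_{i,1}$ to $z_2\in\mathsf C_{i,2}$, where $z\in\Z_q$ has residues $(z_1,z_2)$.
\end{enumerate}
Parts (T1) and (T3) have operator norm $O(k^3)$, and the other parts have Frobenius norm $O(k^3)$. Taking $N$ disjoint copies of $\Omega$, define
\[
\Sigma(b)=\tfrac12I+\varepsilon k^{-4}\,I_N\otimes T(b),\qquad d=N|\Omega|=O(k^{t+12}).
\]
For large $k$, we have $\frac14I\preceq\Sigma(b)\preceq\frac34I$ for all $b$.

Let $\tau_s$ be the permutation that, in every copy, translates
\[
\mathsf A_{p,j}\ \text{by }s_j,\qquad \mathsf B_{p,i,j}\ \text{by }\Big(\sum_{j'<j}a_{ij'}s_{j'},\,s_j\Big),\qquad \mathsf C_{i,l}\ \text{by }\ip{a_i,s}.
\]
It preserves (T1)--(T4) and adds $b_i^\circ$ to $z$ in (T5). Hence
\begin{equation}\label{eq:planted}
\Sigma(0)^{\tau_s}=\Sigma(b^\circ).
\end{equation}

\subsubsection{Rigidity}

\begin{lemma}\label{lem:rigid}
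Let $\overline T=I_N\otimes T(0)$, and let $\sigma\in S_d$ satisfy $\Fn{\overline T^\sigma-\overline T}^2<N/(2k)$. Then there are copies $\Omega',\Omega''$ of $\Omega$ such that, for all $p$ and $j$, $\sigma$ maps the zero of $\mathsf A_{p,j}$ in $\Omega'$ to the zero of $\mathsf A_{p,j}$ in $\Omega''$.
\end{lemma}

\begin{proof}
By averaging, some copy $\Omega'$ satisfies
\begin{equation}\label{eq:budget}
\sum_{v,w\in\Omega'}(\overline T_{\sigma(v)\sigma(w)}-\overline T_{vw})^2<\frac1{2k}.
\end{equation}
We study $\sigma$ on $\Omega'$. The diagonal entries are integers, so each element is mapped into a block with the same number, in some copy. Between the blocks involved in (T2) or (T3), all off-diagonal entries are $0$ or $1$. Thus $\sigma$ maps each edge of these two types to an edge of the same type.

For fixed $p$, the zeros of the blocks $\mathsf A_{p,j}$ and $\mathsf B_{p,i,j}$ are connected through (T2), so their images lie in one copy. By the Chinese remainder theorem, there is $u\in\Z_q^k$ such that the zero of $\mathsf A_{p,j}$ is mapped to $u_j\bmod p$ for all $p,j$. By induction on $j$, (T2) forces the zero of $\mathsf B_{p,i,j}$ to be mapped to $(\sum_{j'<j}a_{ij'}u_{j'},u_j)$.

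By (T3) and injectivity, the cycle $\mathsf C_{i,l}$ is mapped onto a single copy of itself, by a map $z\mapsto\pm z+z_0$. Let $p\mid q_l$. The $q_l/p$ multiples of $p$ in this cycle are joined by (T4) to the zero of $\mathsf B_{p,i,k}$, and their images are congruent to $z_0$ modulo $p$. Suppose that the cycle and this zero land in different copies, or that $z_0\not\equiv\ip{a_i,u}\pmod p$. Then all these edges are mapped to zero entries, at a cost of at least $1/p\ge1/(2k)$. This contradicts~\eqref{eq:budget}. So the copies agree, and $z_0=\ip{a_i,u}$ in $\Z_{q_l}$.

The submatrix (T5) between $\mathsf C_{i,1}$ and $\mathsf C_{i,2}$ has squared Frobenius norm $1/2$. By~\eqref{eq:budget}, these two cycles land in the same copy as well. Therefore all the images considered so far lie in one copy $\Omega''$.

On $\mathsf C_{i,1}\times\mathsf C_{i,2}\cong\Z_q$, the permutation acts as $z\mapsto\omega_iz+\ip{a_i,u}$ for a unit $\omega_i$. By orthogonality of characters, this submatrix contributes
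\[
\frac1q\sum_{z\in\Z_q}\big(\psi(\omega_iz+\ip{a_i,u})-\psi(z)\big)^2=1-\psi(\ip{a_i,u})\mathbf 1\{\omega_i=\pm1\}\ge1-\psi(\ip{a_i,u})_+
\]
to~\eqref{eq:budget}. If $u\ne0$, then~\eqref{eq:good} shows that these contributions sum to at least $M/4$, a contradiction. Hence $u=0$.
\end{proof}

\subsubsection{Reduction from learning with errors}

Suppose that an algorithm as in Theorem~\ref{thm:LWE} exists. We run it on the matrix $\Sigma(0)$ and on $n$ independent vectors drawn from $\cN(0,\Sigma(b))$. Both matrices can be computed from the LWE samples. They are well conditioned, so the rounded input can be generated in time $k^{O(1)}$ with negligible error in total variation.

By~\eqref{eq:good},
\[
\Fn{\Sigma(b)-\Sigma(b^\circ)}^2\le\varepsilon^2k^{-8}N\cdot2M(7k/q)^2=O(\varepsilon^2k^{6-4t}).
\]
For centered Gaussians with covariance spectra in $[1/4,3/4]$, the Kullback--Leibler divergence is at most a constant times the squared Frobenius distance. Since $n\varepsilon^2\le d^{4-\delta}$,
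\[
D_{\rm KL}\big(\cN(0,\Sigma(b))^{\otimes n}\,\big\|\,\cN(0,\Sigma(b^\circ))^{\otimes n}\big)=O\big(k^{(t+12)(4-\delta)+6-4t}\big)=O(k^{54-\delta t})=o(1).
\]
By Pinsker's inequality and~\eqref{eq:planted}, the input is within total variation $o(1)$ of a genuine instance with $\Sigma=\Sigma(0)$ and $\pi^\star=\tau_s$. By Markov's inequality, the output satisfies $L(\hp,\tau_s)<\varepsilon^2k/2$ with probability $1-o(1)$.

On this event, $\sigma=\hp\tau_s^{-1}$ satisfies $\Fn{\overline T^\sigma-\overline T}^2<k^9/2=N/(2k)$. By Lemma~\ref{lem:rigid}, the preimage under $\hp=\sigma\tau_s$ of the zero of $\mathsf A_{p,j}$ in $\Omega''$ is the element $-s_j\bmod p$ of $\mathsf A_{p,j}$ in $\Omega'$. Trying all $N$ choices of $\Omega''$ gives a list of at most $N$ candidates that contains $s$.

Finally, score each candidate $s'$ by $\sum_i\psi(b_i-\ip{a_i,s'})$. By~\eqref{eq:good}, the score is at least $M(1-7k/q)$ if $s'=s$, and at most $M(3/4+7k/q)$ otherwise. The best candidate is therefore $s$. We have recovered an arbitrary secret in polynomial time with probability $1-o(1)$, contrary to the LWE assumption. This proves Theorem~\ref{thm:LWE}. \qed

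\section{Discussion}

\subsection{The GW estimator with unbalanced samples}

When $m/n$ is of order $d/\log d$ or larger, the GW estimator remains rate-optimal, but we have proved exact optimality only for the annealed estimator. Whether the plain maximizer~\eqref{eq:GW} attains $R_*$ in this regime is open.

\subsection{The computational exponent}

Theorem~\ref{thm:LWE} and Proposition~\ref{prop:GI} do not match. The reduction has polynomial overhead. Hence, if LWE is also hard in quasipolynomial time, the best exponent of $d$ in the sample complexity of quasipolynomial-time estimators lies between $4$ and $6$. We do not determine it.

The hard covariance matrices are highly structured. Theorem~\ref{thm:LWE} is thus consistent with the good performance of the Sinkhorn heuristic on random covariances reported in~\cite{HRS}. It shows that, under the LWE assumption, any rate-optimal guarantee for that heuristic needs further conditions on $\Sigma$.

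\appendix

\section{Auxiliary lemmas}

For a standard Gaussian vector $g$, a symmetric matrix $Q$ and $x\ge0$,
\begin{equation}\label{eq:LM}
\PP\big(g^\top Qg-\operatorname{Tr}Q>2\Fn Q\sqrt x+2\On Qx\big)\le e^{-x}.
\end{equation}
This is the inequality of Laurent and Massart~\cite{LM}. For eigenvalues of either sign, it follows from diagonalization, the Chernoff bound, and the estimate $\log\E e^{u(g_1^2-1)}\le u^2/(1-2|u|)$ for $|u|<1/2$.

\begin{lemma}\label{lem:max}
Let $\Sigma+F$ be the sample covariance of $n$ independent $\cN(0,\Sigma)$ vectors, where $\On\Sigma\le1$. Let $M_1,\dots,M_N$ be fixed symmetric matrices. There is a random variable $\xi\ge0$ with $\E\xi\le1+\log N$ such that
\[
\ip{F,M_j}\le2\Fn{M_j}\sqrt{\xi/n}+2\On{M_j}\,\xi/n\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be the least nonnegative number for which all the inequalities hold. Applying~\eqref{eq:LM} to $Q=n^{-1}I_n\otimes\Sigma^{1/2}M_j\Sigma^{1/2}$ gives $\PP(\xi>x)\le\min\{1,Ne^{-x}\}$. Integrate over $x$.
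\end{proof}

\begin{lemma}\label{lem:op}
Let $Y_i$ be independent $\cN(0,\Sigma)$ vectors with $\On\Sigma\le1$. Let $\ell\ge1$, $0\le v_i\le2/\ell$ and $\sum_iv_i\le1+1/\ell$. For $x\ge0$, with probability at least $1-2e^{-x}$,
\[
\Big\|\sum_iv_iY_iY_i^\top\Big\|_{\rm op}\le1+C\Big(\sqrt{\frac{d+x}\ell}+\frac{d+x}\ell\Big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $\Sigma=I$. Let $D=\sum_iv_i(Y_iY_i^\top-I)$, and take a $1/4$-net of the unit sphere with at most $9^d$ points. Then $\On D\le2\max_u|u^\top Du|$, with the maximum taken over the net. Apply~\eqref{eq:LM} to each $\pm u^\top Du$ at level $x+d\log9$, using $\sum_iv_i^2\le4/\ell$, and take a union bound.
\end{proof}

\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:nuis}}\label{app:nuis}

We have $\ip{E^\pi,\Sigma^\pi-\Sigma^\tau}=\ip{E,\Sigma-\Sigma^{\tau\pi^{-1}}}$. Lemma~\ref{lem:max}, applied to the matrices $\pm(\Sigma-\Sigma^\sigma)$, gives $\xi$ with $\E\xi\le2H$ and
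\[
|\ip{E^\pi,\Sigma^\pi-\Sigma^\tau}|\le2\sqrt{L(\pi,\tau)\xi/m}+2\xi/m\le\kappa L(\pi,\tau)+\zeta_0,\qquad\zeta_0=\frac{3\xi}{\kappa m}.
\]
Since $r\ge\sqrt{hK}\ge2d\sqrt H/m$, we have $H/m\le r\sqrt{(\log d)/d}\le\kappa^2r$ for large $d$. Thus $\E\zeta_0\le C\kappa r$. The same argument applies to $E_1=A_1-\Sigma$ and $E_2=A_2-\Sigma$, giving variables $\zeta_1$ and $\zeta_2$. Expanding $\hL$, we obtain
\[
|\hL(\pi,\tau)-L(\pi,\tau)|\le4\kappa L(\pi,\tau)+2\zeta_1+2\zeta_2+\zeta_3,\qquad\zeta_3=4\max_{\sigma\in S_d}|\ip{E_1^\sigma,E_2}|.
\]
Apply Lemma~\ref{lem:max} conditionally on $E_1$, and use~\eqref{eq:moments}. This gives $\E\zeta_3\le C(d\sqrt H+H)/m\le C\kappa K$. By~\eqref{eq:cK}, $cK\le r$. Since $c\le1$, the variable $\zeta=\zeta_0+2\zeta_1+2\zeta_2+c\zeta_3$ has the required properties. \qed

\subsection{Proof of Lemma~\ref{lem:sep}}\label{app:sep}

The bound on $\On S$ is the standard estimate for Wigner matrices. If $\pi,\tau$ have overlap at most $\delta$, then $\sigma=\pi\tau^{-1}$ has at most $\delta d$ fixed points. Let $\Pi$ be the permutation matrix by which $\sigma$ acts on unordered pairs. Then
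\[
\Fn{S^\pi-S^\tau}^2=g^\top Qg,\qquad Q=2\eta^2(\Pi-I)^\top(\Pi-I),
\]
where $g$ lists the entries of $S/\eta$ above the diagonal. A pair is fixed only if it consists of two fixed points or is a $2$-cycle of $\sigma$. Hence
\[
\operatorname{Tr}Q\ge4\eta^2\Big(\binom d2-\frac{\delta^2d^2}2-\frac d2\Big),\qquad\On Q\le8\eta^2,\qquad\Fn Q\le8\eta^2d .
\]
Apply~\eqref{eq:LM} to $-Q$ with $x=2H$, and take a union bound over $\sigma$. With probability $1-o(1)$, all such $\pi,\tau$ satisfy $\Fn{S^\pi-S^\tau}^2\ge(1-\delta^2-o(1))\,2\eta^2d^2$.

When $\On S\le3\eta\sqrt d=o(1)$, expanding the polynomial in~\eqref{eq:prior} gives
\[
\Fn{\Sigma_S-I-(1-1/J)S}\le C\sqrt d\,\On S^2=o(\eta d).
\]
The lemma follows from the triangle inequality, since $e^{-6\eta\sqrt d}\to1$ and $2\eta^2d^2=(1-\delta)R_*$. \qed

\subsection{Proof of Proposition~\ref{prop:GI}}\label{app:GI}

Sort the $2d^2$ entries of $\hS_X$ and $\hS_Y$ into one list. For $\theta\ge0$, cut the list at every gap larger than $\theta$, and color each entry by the piece that contains it. As $\theta$ varies, this produces at most $2d^2$ nested colorings. Take the finest one for which some $\pi$ makes the colors of $\hS_X^\pi$ and $\hS_Y$ agree entrywise, and output such a $\pi$. Each step is an isomorphism problem for colored graphs, whose decision and search versions reduce to graph isomorphism in polynomial time.

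Let $\gamma$ be the largest entrywise error of the two sample covariances. The permutation $\pi^\star$ preserves the colors at $\theta=2\gamma$. Hence the pieces of the selected coloring have diameter at most $4d^2\gamma$. Every entry of $\Sigma^{\hp}-\Sigma^{\pi^\star}$ is therefore at most $(4d^2+2)\gamma$ in absolute value, and $L(\hp,\pi^\star)\le36d^6\gamma^2$. Finally,~\eqref{eq:LM} and a union bound give $\E\gamma^2\le C(\log d)/n$ for $n\ge\log d$. \qed

\end{document}
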